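\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Hilb}{\operatorname{Hilb}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

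\begin{document}

\title{Wyss's Positivity Conjecture for Hypertoric Moment Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of solutions of a hypertoric moment map equation over the finite quotients of a discrete valuation ring. Suitably normalized, this number converges to a rational function of the size of the residue field. We prove the conjecture of Wyss that the numerator of this function, taken with respect to the poles of the Igusa zeta function, has positive coefficients. The numerator is computed by a descent statistic on ordered bases, and it is the Hilbert series of an Artinian Gorenstein algebra. Both statements hold for all matroids without loops or coloops. We also show that the numerator need not be unimodal, and we compute the generating function of toric Kac polynomials in all depths.
\end{abstract}

\maketitle
\setlength{\parskip}{1ex}
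\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

Let $v_1,\dots,v_n\in\ZZ^d$ be nonzero vectors spanning $\QQ^d$, where $d\geq1$. They are the normal vectors of a hyperplane arrangement, whose matroid we denote by $M$. They are also the weights of an action of a $d$-dimensional torus on affine $n$-space. The moment map of the induced action on the cotangent bundle is
$$
\mu(x,y)=\sum_{i=1}^n x_iy_iv_i ,
$$
and the quotients of its fibers are the \emph{hypertoric varieties} \cite{HS}. If $M$ comes from a quiver, counting points on a generic fiber over a finite field gives the Kac polynomial for the dimension vector $(1,\dots,1)$ \cite{CBVB}. This polynomial is a specialization of the Tutte polynomial, which explains its positivity combinatorially \cite{HS,AMRV}.

Wyss \cite[Section 4]{Wys} studied the analogous counts over finite local rings. Let $\cO$ be the ring of integers of a nonarchimedean local field, with uniformizer $\pi$ and residue field $\FF_q$, and let $\cO_\alpha:=\cO/\pi^\alpha$. We assume throughout that the characteristic of $\FF_q$ divides no nonzero $d\times d$ minor of $(v_1,\dots,v_n)$. If $M$ has no coloops, the limit
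\begin{equation}\label{def-B}
B_\mu(q):=\lim_{\alpha\to\infty}q^{-\alpha(2n-d)}\,\#\{(x,y)\in\cO_\alpha^{2n}\mid\mu(x,y)=0\}
\end{equation}
is finite and is a rational function of $q$. Up to a simple factor, it is the residue of the Igusa zeta function of $\mu$ at its largest pole $s=-d$.

The other candidate poles found by Wyss are the numbers $-d-a(F)$. Here $F$ runs through the proper flats of $M$, and
$$
a(F):=(n-|F|)-(d-\rk F)\geq1 .
$$
Let $m_j$ be the largest number of terms in a chain of proper flats which all satisfy $a(F)=j$. Write $[j]_q:=1+q+\dots+q^{j-1}$. The \emph{numerator} of $B_\mu$ is
\begin{equation}\label{def-B'}
B'_\mu(q):=q^d\,B_\mu(q)\prod_{j\geq1}[j]_q^{\,m_j}.
\end{equation}
Wyss showed that it is a palindromic polynomial, and proposed the following.

\begin{Conjecture}[{\cite[Section 4]{Wys}}]\label{conj}
For every arrangement without coloops, $B'_\mu(q)$ has positive coefficients.
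\end{Conjecture}

\subsection{Earlier results}

The following works are the closest to ours.

\begin{enumerate}[$\bullet$]

\item Wyss \cite{Wys} computed $B_\mu$ by a $p$-adic Fourier transform. His formula is a sum over chains of flats, weighted by characteristic polynomials, so its terms have coefficients of both signs.

\item Hausel--Letellier--Rodriguez-Villegas \cite{HLRV} and Wyss \cite{Wys} proved that the number of absolutely indecomposable quiver representations of rank $(1,\dots,1)$ over $\FF_q[\pi]/\pi^\alpha$ is a polynomial in $q$. It is called the \emph{toric Kac polynomial in depth $\alpha$}. Its generating function in $\alpha$ is rational \cite{HLRV}.

\item Vernet \cite{Ver} proved that these polynomials have nonnegative coefficients, by a contraction--deletion argument that keeps track of valuations. He also identified their normalized limit with $B_\mu$, up to a power of $1-q^{-1}$.

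\item In the same paper, following an idea of Maglione--Voll \cite{MV}, Vernet expressed $B_\mu$ for a quiver through the Stanley--Reisner ring of the poset of all subsets of arrows. The Hilbert series of this ring has a nonnegative numerator over \emph{some} denominator. As he points out, this is not the precise statement of Conjecture \ref{conj}.

\end{enumerate}

The difficulty is that chains of subsets produce denominators which do not occur in (\ref{def-B'}). For two vertices joined by four arrows they produce $[2]_q[3]_q$, while (\ref{def-B'}) allows only $[3]_q$. Cancelling such factors does not preserve positivity in general.

\subsection{Positivity of the numerator}

Let $k:=n-d$, and let
$$
D:=d+\sum_{j\geq1}(j-1)m_j .
$$
Our main result is the following.

\begin{Theorem}[Theorem \ref{main}]
Conjecture \ref{conj} holds. More precisely, $B'_\mu(q)$ has degree $D$, and each of its $D+1$ coefficients is a positive integer.
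\end{Theorem}

It follows from an explicit formula. For an ordered basis $\be=(e_1,\dots,e_d)$ of $M$, let $F_j$ be the flat spanned by $e_1,\dots,e_j$, and put
$$
\st(\be):=\sum_{j:\ e_j>e_{j+1}}a(F_j)+\sum_{j=1}^d\#\{f\in F_j\setminus F_{j-1}\mid f<e_j\}.
$$

\begin{Theorem}[Theorem \ref{main}]
We have
$$
B'_\mu(q)=\sum_{\be}q^{\st(\be)}\,\frac{\prod_{j\geq1}[j]_q^{\,m_j}}{[a(F_0)]_q\,[a(F_1)]_q\cdots[a(F_{d-1})]_q},
$$
where the sum is over all ordered bases. Each fraction on the right is a product of $q$-integers.
\end{Theorem}

The proof takes place on the Gale dual side. We write $B_\mu$ as a lattice sum over the positive orthant, in which the exponent is the largest weight of a basis of the dual matroid. This piecewise linear function is linear on a unimodular triangulation whose cones are indexed by ordered bases. Each cone has $k$ rays of degree one, which contribute no $q$-integers, and $d$ rays of degrees $a(F_0),\dots,a(F_{d-1})$.

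The tools are elementary: the greedy algorithm \cite{Edm}, and the rule for breaking ties from the theory of $P$-partitions \cite{Sta}. The triangulation is an instance of the nested set construction \cite{Pos}, and for graphs a corresponding blow-up appears in \cite{BEK}. At $q=1$ our sum is of the same type as Panzer's formula for the Hepp bound in terms of flags of flats \cite{Pan}. We prove directly all the properties of the triangulation that we use.

\subsection{Poincar\'e duality and hard Lefschetz}

A palindromic polynomial with positive coefficients looks like a Poincar\'e polynomial. The next result says how far this is true of $B'_\mu$.

\begin{Theorem}[Theorem \ref{Gor} and Proposition \ref{non-uni}]
\leavevmode
\begin{enumerate}[1)]
\item $B'_\mu$ is the Hilbert series of a graded Artinian Gorenstein $\QQ$-algebra, constructed from the flats of $M$.
\item For $n\geq5$ generic planes in $3$-space, $B'_\mu$ is not unimodal. Hence its coefficients are not the even Betti numbers of any smooth projective variety.
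\end{enumerate}
\end{Theorem}

\subsection{Finite depth}

The same triangulation computes the counts before passing to the limit. Let $\nu(F):=|F|-\rk F$.

\begin{Theorem}[Theorem \ref{depth}]
The toric Kac polynomials $A_\alpha(q)$ of a connected quiver without loops or bridges satisfy
$$
\sum_{\alpha\geq1}A_\alpha(q)\,T^\alpha=\sum_{\be}\frac{q^{-\st(\be)}\,(q^kT)^{1+\#\{j\,\mid\,e_j>e_{j+1}\}}}{\prod_{j=0}^d\big(1-q^{\nu(F_j)}T\big)}.
$$
\end{Theorem}

\subsection{Structure of the paper}

In Section 2 we fix the notation for matroids and construct the triangulation. In Section 3 we count solutions of the moment map equation and prove Conjecture \ref{conj}. Section 4 contains the Gorenstein algebra and the failure of unimodality. Section 5 treats finite depth.

\section{Matroids and ordered bases}

\subsection{Flats and Gale duality}

Let $M$ be any matroid of rank $d\geq1$ on $E=\{1,\dots,n\}$, without loops or coloops. We do not assume that it is realizable. Denote its closure operator by $\cl$. A flat is \emph{proper} if it is different from $E$; in particular, $\emptyset$ is a proper flat.

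The bases of the dual matroid $M^*$ are the complements of the bases of $M$. In the realizable case, $M^*$ is the matroid of the Gale dual arrangement. It has rank $k=n-d$, and its rank function satisfies
$$
\rk^*(E\setminus F)=|E\setminus F|-(d-\rk F)=a(F).
$$
Since $M^*$ has no loops, every proper flat satisfies
\begin{equation}\label{a-bound}
1\leq a(F)\leq k=a(\emptyset).
\end{equation}
We define $m_j$ and $D$ as in the introduction.

\begin{Definition}\label{def-BM}
For $w\in\RR_{\geq0}^E$, let
$$
\varphi(w):=\max\Big\{\sum_{f\in B^*}w_f\ \Big|\ B^*\text{ is a basis of }M^*\Big\}.
$$
With $t:=q^{-1}$, define
$$
B_M(q):=(1-t)^n\sum_{w\in\ZZ_{\geq0}^E}t^{\varphi(w)},\qquad B'_M(q):=q^dB_M(q)\prod_{j\geq1}[j]_q^{\,m_j}.
$$
\end{Definition}

Every element lies in a basis of $M^*$, so $\varphi(w)\geq\max_f w_f$. The series therefore converges for $|t|<1$. We will see in Proposition \ref{B=B} that $B_M=B_\mu$ for the matroid of an arrangement.

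\subsection{The descent statistic}

Let $\be=(e_1,\dots,e_d)$ be an ordered basis. It determines a flag of flats
$$
\emptyset=F_0\subset F_1\subset\dots\subset F_d=E,\qquad F_j:=\cl\{e_1,\dots,e_j\}.
$$
The \emph{level} of $f\in E$ is the integer $\ell(f)$ such that $f\in F_{\ell(f)}\setminus F_{\ell(f)-1}$. We write $f\notin\be$ if $f$ is one of the $k$ elements outside the basis.

\begin{Definition}
Fix a total order $<$ on $E$. Put
$$
\Des(\be):=\{1\leq j\leq d-1\mid e_j>e_{j+1}\},\qquad \Inv(\be):=\{f\notin\be\mid f<e_{\ell(f)}\},
$$
and
$$
\st(\be):=\sum_{j\in\Des(\be)}a(F_j)+|\Inv(\be)|.
$$
\end{Definition}

The order $<$ is arbitrary. We will use the freedom to change it in the proof of Theorem \ref{main}.

\subsection{Cones of ordered bases}

To an ordered basis we attach the cone
$$
C_\be:=\{w\in\RR^E\mid 0\leq w_{e_1}\leq\dots\leq w_{e_d},\ \ w_f\geq w_{e_{\ell(f)}}\text{ for all }f\notin\be\}.
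$$
It is the set where the following $n$ linear forms are nonnegative:
$$
c_0:=w_{e_1},\qquad c_j:=w_{e_{j+1}}-w_{e_j}\quad(1\leq j\leq d-1),\qquad u_f:=w_f-w_{e_{\ell(f)}}\quad(f\notin\be).
$$
For $S\subset E$, let $\bone_S\in\ZZ^E$ be its indicator vector.

\begin{Lemma}\label{cone}
\leavevmode
\begin{enumerate}[1)]
\item The forms $c_j$, $u_f$ are integral coordinates on $\ZZ^E$, and
\begin{equation}\label{expansion}
w=\sum_{j=0}^{d-1}c_j\,\bone_{E\setminus F_j}+\sum_{f\notin\be}u_f\,\bone_{\{f\}}.
\end{equation}
\item For $w\in C_\be$, we have
\begin{equation}\label{phi}
\varphi(w)=\sum_{f\notin\be}w_f=\sum_{j=0}^{d-1}a(F_j)\,c_j+\sum_{f\notin\be}u_f .
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
An element $f$ lies outside $F_j$ exactly when $j<\ell(f)$. Hence the $f$-coordinate of the first sum in (\ref{expansion}) is $c_0+\dots+c_{\ell(f)-1}=w_{e_{\ell(f)}}$. This proves (\ref{expansion}), and 1) follows.

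Let $w\in C_\be$. Every element outside $F_{j-1}$ has weight at least $w_{e_j}$. The $j$ lightest elements of a basis of $M$ cannot all lie in $F_{j-1}$, so the $j$-th lightest has weight at least $w_{e_j}$. Thus $\be$ is a basis of minimal weight, and its complement is a basis of $M^*$ of maximal weight. This is the first equality in (\ref{phi}).

The set $E\setminus F_j$ contains $d-j$ elements of $\be$, and hence $a(F_j)$ elements outside $\be$. The second equality now follows from (\ref{expansion}).
\end{proof}

We remove some facets of $C_\be$, according to the order $<$:
$$
C^\circ_\be:=\{w\in C_\be\mid c_j>0\text{ for }j\in\Des(\be),\ \ u_f>0\text{ for }f\in\Inv(\be)\}.
$$

\begin{Lemma}\label{partition}
The orthant $\RR_{\geq0}^E$ is the disjoint union of the sets $C_\be^\circ$.
\end{Lemma}

\begin{proof}
Given $w\in\RR_{\geq0}^E$, write $f\prec g$ if $w_f<w_g$, or if $w_f=w_g$ and $f<g$. This is a total order on $E$. By definition, $w\in C^\circ_\be$ if and only if
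$$
e_1\prec\dots\prec e_d,\qquad e_{\ell(f)}\prec f\quad\text{for all }f\notin\be .
$$
The set $E\setminus F_{j-1}$ consists of the elements of level at least $j$. So these conditions say that $e_j$ is the $\prec$-smallest element of $E\setminus F_{j-1}$, for each $j$. Exactly one ordered basis has this property, since it determines $e_1,\dots,e_d$ one after another.
\end{proof}

\subsection{The triangulation}

The result of this subsection is needed only in Section 4. Let $\Delta$ be the simplicial complex whose vertices are the elements of $E$ and the proper flats of $M$, and whose facets are the sets
$$
\{F_0,\dots,F_{d-1}\}\sqcup\{f\mid f\notin\be\}
$$
for all ordered bases $\be$. We place the vertex $f$ on the ray of $\bone_{\{f\}}$, and the vertex $F$ on the ray of $\bone_{E\setminus F}$. These rays are distinct, because $|E\setminus F|\geq a(F)+1\geq2$.

\begin{Proposition}\label{sphere}
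The cones $C_\be$ are the maximal cones of a unimodular triangulation of $\RR_{\geq0}^E$, with underlying complex $\Delta$. Moreover, $\Delta$ is the cone with apex $\emptyset$ over a simplicial sphere of dimension $n-2$.
\end{Proposition}

\begin{proof}
The cones are unimodular by Lemma \ref{cone}, and they cover the orthant by Lemma \ref{partition}.

Let $w\in C_\be$ and $s\geq0$. Then $\cl\{f\mid w_f\leq s\}=F_j$, where $j$ is the number of indices $i$ with $w_{e_i}\leq s$. Therefore, for every proper flat $F$, the coefficient of $\bone_{E\setminus F}$ in (\ref{expansion}) is the length of the interval
$$
\{s\geq0\mid\cl\{f\mid w_f\leq s\}=F\},
$$
where the coefficient is taken to be zero if $F$ is not in the flag. So these coefficients depend only on $w$, and then the same holds for the coefficients of the vectors $\bone_{\{f\}}$. A point lying in two cones is thus a nonnegative combination of their common rays. Hence any two cones meet in a common face.

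Every cone contains the ray $\bone_E$ of the vertex $F_0=\emptyset$. On $C_\be$ we have $c_0=\min_f w_f$, so the facet opposite to this ray is the intersection of $C_\be$ with the boundary of the orthant. The link of $\emptyset$ therefore triangulates the boundary of an $(n-1)$-simplex.
\end{proof}

\section{Point counts and positivity}

\subsection{Solutions of the moment map equation}

In this subsection, $M$ is the matroid of $v_1,\dots,v_n$. We normalize the Haar measure on $\cO^n$ to have total mass one. For $w\in\ZZ_{\geq0}^E$, the set of $x\in\cO^n$ whose coordinates have valuations $w_1,\dots,w_n$ has measure
\begin{equation}\label{measure}
(1-t)^n\,t^{w_1+\dots+w_n}.
\end{equation}
These sets cover $\cO^n$ up to a set of measure zero.

\begin{Lemma}\label{kernel}
Let $x\in\cO^n$ have valuation vector $w\in C_\be$. Then $v_{e_1},\dots,v_{e_d}$ is a basis of $\cO^d$, and
$$
\mu(x,\cO^n)=\bigoplus_{j=1}^d\pi^{w_{e_j}}\cO\,v_{e_j}.
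$$
The kernel of $\mu(x,\cdot):\cO_\alpha^n\to\cO_\alpha^d$ has
$$
q^{\alpha k+\sum_{j=1}^d\min(\alpha,\,w_{e_j})}
$$
elements.
\end{Lemma}

\begin{proof}
By our assumption on the residue characteristic, $\det(v_{e_1},\dots,v_{e_d})$ is a unit of $\cO$. So these vectors form a basis of $\cO^d$.

The image $\mu(x,\cO^n)$ is generated by the vectors $\pi^{w_f}v_f$. Since $f\in F_{\ell(f)}$, the vector $v_f$ is an $\cO$-linear combination of the $v_{e_j}$ with $j\leq\ell(f)$. For all such $j$ we have $w_f\geq w_{e_j}$. Hence the generators with $f\notin\be$ are redundant, which gives the stated image.

Modulo $\pi^\alpha$, the cokernel has $q^{\sum_j\min(\alpha,w_{e_j})}$ elements. The kernel is larger than the cokernel by the factor $q^{\alpha(n-d)}$.
\end{proof}

\begin{Proposition}\label{B=B}
The limit (\ref{def-B}) exists, and $B_\mu(q)=B_M(q)$.
\end{Proposition}

\begin{proof}
For $w\in\ZZ_{\geq0}^E$, let $\be$ be the ordered basis with $w\in C_\be^\circ$. We first choose $x$ and then count the solutions $y$. By (\ref{measure}) and Lemma \ref{kernel},
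$$
q^{-\alpha(2n-d)}\,\#\{(x,y)\in\cO_\alpha^{2n}\mid\mu(x,y)=0\}=(1-t)^n\sum_{w\in\ZZ_{\geq0}^E}t^{\,\sum_fw_f-\sum_j\min(\alpha,\,w_{e_j})}.
$$
As $\alpha\to\infty$, the term indexed by $w$ increases to $t^{\varphi(w)}$, by (\ref{phi}). The proposition follows by monotone convergence.
\end{proof}

\subsection{Proof of the conjecture}

We return to an arbitrary matroid $M$ without loops or coloops.

\begin{Proposition}\label{sum}
For every total order on $E$, we have
$$
B_M(q)=\sum_\be\frac{t^{\st(\be)}}{[a(F_0)]_t\,[a(F_1)]_t\cdots[a(F_{d-1})]_t}.
$$
\end{Proposition}

\begin{proof}
By Lemma \ref{cone} 1), the lattice points of $C_\be^\circ$ are given by independent integers $c_j,u_f\geq0$, subject only to $c_j\geq1$ for $j\in\Des(\be)$ and $u_f\geq1$ for $f\in\Inv(\be)$. By (\ref{phi}),
$$
\sum_{w\in C_\be^\circ\cap\ZZ^E}t^{\varphi(w)}=\frac{t^{\st(\be)}}{(1-t)^k\prod_{j=0}^{d-1}\big(1-t^{a(F_j)}\big)}.
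$$
Multiply by $(1-t)^n=(1-t)^{k+d}$, and sum over $\be$ using Lemma \ref{partition}.
\end{proof}

For an ordered basis $\be$, put
$$
Q_\be(q):=\frac{\prod_{j\geq1}[j]_q^{\,m_j}}{\prod_{j=0}^{d-1}[a(F_j)]_q},\qquad S_\be:=\sum_{j=0}^{d-1}a(F_j)=k+\sum_{j=1}^{d-1}a(F_j).
$$
The flats $F_0,\dots,F_{d-1}$ form a chain, so at most $m_j$ of them satisfy $a(F)=j$. Hence $Q_\be$ is a product of $q$-integers. Its degree is $D-S_\be$. It is palindromic, and all of its $D-S_\be+1$ coefficients are positive.

\begin{Theorem}\label{main}
Let $M$ be a matroid without loops or coloops. For every total order on $E$, we have
\begin{equation}\label{formula}
B'_M(q)=\sum_\be q^{\st(\be)}\,Q_\be(q).
\end{equation}
This polynomial is palindromic of degree $D$, and the coefficient of $q^i$ is a positive integer for every $0\leq i\leq D$. In particular, Conjecture \ref{conj} holds.
\end{Theorem}

\begin{proof}
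Define
$$
P(t):=B_M(q)\prod_{j\geq1}[j]_t^{\,m_j}.
$$
Since $[j]_q=q^{j-1}[j]_t$, we have $B'_M(q)=q^DP(q^{-1})$. By Proposition \ref{sum},
\begin{equation}\label{P}
P(t)=\sum_\be t^{\st(\be)}\,Q_\be(t).
\end{equation}
As $0\leq\st(\be)\leq S_\be$, this is a polynomial of degree at most $D$ with nonnegative integer coefficients. Its definition does not involve the order on $E$, so we may choose the order in (\ref{P}) as we like.

\textbf{Symmetry.} Reversing the order replaces $\Des(\be)$ and $\Inv(\be)$ by their complements, and so it replaces $\st(\be)$ by $S_\be-\st(\be)$. Therefore
$$
t^DP(t^{-1})=\sum_\be t^{S_\be-\st(\be)}\,Q_\be(t)=P(t).
$$
It follows that $B'_M(q)=P(q)$, which is (\ref{formula}).

\textbf{Strict positivity.} Fix one ordered basis $\be$. We claim that $\st(\be)$ takes every value $0\leq r\leq S_\be$ as the order varies.

Consider the graph on $E$ with edges $\{e_j,e_{j+1}\}$ for $1\leq j\leq d-1$, and $\{f,e_{\ell(f)}\}$ for $f\notin\be$. It is a tree, so each of its orientations is induced by a total order on $E$. Hence the sets $\Des(\be)$ and $\Inv(\be)$ can be prescribed arbitrarily and independently.

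Given $r$, let $0\leq h\leq d-1$ be maximal with $a(F_1)+\dots+a(F_h)\leq r$, and let $\rho$ be the difference between the two sides. If $h<d-1$, then $\rho<a(F_{h+1})\leq k$ by (\ref{a-bound}). If $h=d-1$, then $\rho\leq k$ because $r\leq S_\be$. So we can choose an order with $\Des(\be)=\{1,\dots,h\}$ and $|\Inv(\be)|=\rho$. This proves the claim.

Now let $0\leq i\leq D$, and choose an order for which $\st(\be)=\min(i,S_\be)$. Then $0\leq i-\st(\be)\leq\deg Q_\be$, so the term of $\be$ in (\ref{P}) contains $t^i$ with a positive coefficient. All the other terms have nonnegative coefficients. Hence the coefficient of $t^i$ in $P$ is positive.

Finally, $B'_\mu=B'_M$ for an arrangement, by Proposition \ref{B=B}.
\end{proof}

\begin{Example}
If $d=1$, the only proper flat is $\emptyset$, and $\st(e)=e-1$. So $B'_M(q)=[n]_q$.

If $k=1$, then $M$ is a circuit and $a(F)=1$ for all proper flats. An ordered basis followed by the remaining element is a permutation of $E$, and $\st$ counts its descents. So $B'_M$ is the Eulerian polynomial of the symmetric group on $n$ letters.
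\end{Example}

\begin{Remark}
The assumption on the residue characteristic cannot be dropped. Take $\cO=\ZZ_p$, $d=1$ and $(v_1,v_2)=(1,p^2)$. The argument of Proposition \ref{B=B} gives
$$
B_\mu=(1-t)^2\sum_{w_1,w_2\geq0}t^{\,w_1+w_2-\min(w_1,\,w_2+2)}=3-t,
$$
so that (\ref{def-B'}) becomes $3q-1$.
\end{Remark}

\section{A Gorenstein algebra}

\subsection{Construction}

We use the following standard facts \cite{BH}.

\begin{enumerate}[(i)]
\item The Stanley--Reisner ring of a simplicial sphere is Gorenstein.
\item The Gorenstein property is preserved by adjoining variables, and by taking the quotient by a regular sequence.
\item In a positively graded Cohen--Macaulay algebra over a field, every homogeneous system of parameters is a regular sequence.
\end{enumerate}

Let $R:=\QQ[\Delta]$ be the Stanley--Reisner ring of $\Delta$, with generators $z_f$ for $f\in E$ and $z_F$ for the proper flats. We grade it by
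$$
\deg z_f:=1,\qquad\deg z_F:=a(F).
$$
By Proposition \ref{sphere}, $R$ is Gorenstein of dimension $n$, and its nonzero monomials correspond to the points of $\ZZ_{\geq0}^E$. By (\ref{phi}), the monomial corresponding to $w$ has degree $\varphi(w)$. Thus
\begin{equation}\label{HilbR}
(1-t)^n\Hilb(R,t)=B_M(q).
\end{equation}

In general $R$ has no system of parameters of degree one. We correct this by adjoining roots. Define the \emph{color} of a proper flat $F$ to be the pair $(j,i)$, where $j=a(F)$, and $i$ is the largest number of terms in a chain of flats with top $F$ on which $a$ is constantly equal to $j$. Then $1\leq i\leq m_j$, and distinct flats of the same color are incomparable. Introduce a variable $\eta_{j,i}$ of degree one for each pair with $1\leq i\leq m_j$, and put
$$
\widetilde R:=R[\eta_{j,i}]\Big/\Big(\eta_{j,i}^{\,j}-\sum_{F\text{ of color }(j,i)}z_F\Big).
$$

\begin{Theorem}\label{Gor}
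The algebra $\widetilde R$ has a system of parameters $\theta_1,\dots,\theta_n$ of degree one. For any such system, the quotient
$$
H:=\widetilde R/(\theta_1,\dots,\theta_n)
$$
is an Artinian Gorenstein algebra with Hilbert series $B'_M$. In particular, multiplication gives perfect pairings $H^i\times H^{D-i}\to H^D\cong\QQ$.
\end{Theorem}

\begin{proof}
Each relation defining $\widetilde R$ is homogeneous and monic in its own variable. So the relations form a regular sequence, and $\widetilde R$ is a free $R$-module with basis the monomials $\prod\eta_{j,i}^{\,s_{j,i}}$, where $0\leq s_{j,i}<j$. Hence $\widetilde R$ is Gorenstein of dimension $n$, and
\begin{equation}\label{HilbRt}
\Hilb(\widetilde R,t)=\Hilb(R,t)\prod_{j\geq1}[j]_t^{\,m_j}.
\end{equation}

Let $F$ have color $(j,i)$. Any other flat $F'$ of this color is incomparable with $F$, so $z_Fz_{F'}=0$. Multiplying the relation of this color by $z_F$ gives
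$$
z_F^2=z_F\,\eta_{j,i}^{\,j}.
$$
Therefore $\widetilde R$ is a finite module over the subalgebra generated by the elements $z_f$ and $\eta_{j,i}$, which all have degree one. Since $\QQ$ is infinite, Noether normalization for this subalgebra gives a system of parameters of degree one.

Any such system is a regular sequence. So $H$ is Artinian Gorenstein, and by (\ref{HilbR}) and (\ref{HilbRt}),
$$
\Hilb(H,t)=(1-t)^n\Hilb(\widetilde R,t)=P(t)=B'_M(t),
$$
where $P$ is as in the proof of Theorem \ref{main}. The top degree of $H$ is $D$, and the perfect pairings express the Gorenstein property.
\end{proof}

\subsection{Failure of hard Lefschetz}

Let $U_{3,n}$ be the uniform matroid of rank $3$ on $n=k+3$ elements. It is the matroid of $n$ generic planes in $3$-space.

\begin{Proposition}\label{non-uni}
For $n\geq5$, the polynomial $B'_{U_{3,n}}$ is not unimodal. For instance,
$$
B'_{U_{3,5}}(q)=1+3q+19q^2+14q^3+19q^4+3q^5+q^6 .
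$$
Hence no smooth projective variety has the coefficients of $B'_{U_{3,n}}$ as its even Betti numbers.
\end{Proposition}

\begin{proof}
Every proper flat has $a(F)=k$. So $m_k=3$, $D=3k$ and $Q_\be=1$. Every element outside a basis has level $3$, and hence
$$
\st(\be)=k\,|\Des(\be)|+\#\{f\notin\be\mid f<e_3\}.
$$
For a basis $\{g_1<g_2<g_3\}$, let $r_j:=g_j-j$ be the number of elements outside it which are smaller than $g_j$. The bases correspond to the triples $0\leq r_1\leq r_2\leq r_3\leq k$. The six orderings of one basis contribute
$$
q^{r_3}+q^{k+r_3}+2q^{k+r_2}+q^{k+r_1}+q^{2k+r_1}
$$
to (\ref{formula}). Summing over the triples, we obtain
$$
B'_{U_{3,n}}(q)=\sum_{r=0}^k\left[\binom{r+2}{2}(1+q^k)+2(r+1)(k-r+1)\,q^k+\binom{k-r+2}{2}(q^k+q^{2k})\right]q^r .
$$
For $k=2$ this is the stated polynomial.

Let $b_i$ be the coefficient of $q^i$. For $k\geq2$ we have
$$
b_k=2\binom{k+2}{2}+2k+3,\qquad b_{k+1}=\binom{k+1}{2}+4k+3,
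$$
so that $b_k-b_{k+1}=\binom{k+1}{2}+2>0$. Since $b_{2k}=b_k$ and $k<k+1<2k$, the sequence is not unimodal. The last statement follows because even Betti numbers of a smooth projective variety are unimodal, by the hard Lefschetz theorem.
\end{proof}

\section{Counts in finite depth}

\subsection{Generic fibers}

Let $M$ again be the matroid of $v_1,\dots,v_n$. Choose $\lambda\in\cO^d$ whose reduction modulo $\pi$ lies in no hyperplane spanned by some of the $v_i$. Such a $\lambda$ exists for $q$ large. Define
$$
A_\alpha(q):=q^{-\alpha k}\,\frac{\#\{(x,y)\in\cO_\alpha^{2n}\mid\mu(x,y)=\pi^{\alpha-1}\lambda\}}{\#(\cO_\alpha^\times)^d}.
$$
For a connected quiver and $\cO=\FF_q[[\pi]]$, Vernet \cite{Ver} proved that $A_\alpha(q)$ is the number of isomorphism classes of absolutely indecomposable locally free representations of rank $(1,\dots,1)$ over $\cO_\alpha$. In other words, it is the toric Kac polynomial in depth $\alpha$. The case $\alpha=1$ is due to Crawley-Boevey--Van den Bergh \cite{CBVB}.

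\subsection{The generating function}

Recall that $\nu(F)=|F|-\rk F$. We have $\nu(F)=k-a(F)$ for every proper flat, and $\nu(E)=k$.

\begin{Theorem}\label{depth}
For every arrangement without coloops and every total order on $E$, we have
$$
\sum_{\alpha\geq1}A_\alpha(q)\,T^\alpha=\sum_\be\frac{q^{-\st(\be)}\,(q^kT)^{1+|\Des(\be)|}}{\prod_{j=0}^d\big(1-q^{\nu(F_j)}T\big)}.
$$
\end{Theorem}

\begin{proof}
Let $x\in\cO^n$ have valuation vector $w\in C^\circ_\be$. By the choice of $\lambda$, all its coordinates in the basis $v_{e_1},\dots,v_{e_d}$ are units. By Lemma \ref{kernel}, the equation $\mu(x,y)=\pi^{\alpha-1}\lambda$ is solvable modulo $\pi^\alpha$ if and only if $w_{e_d}\leq\alpha-1$. In that case it has $q^{\alpha k+\sum_jw_{e_j}}$ solutions.

We have $\#\cO_\alpha^\times=q^\alpha(1-t)$. Together with (\ref{measure}) and (\ref{phi}), this gives
$$
A_\alpha(q)=q^{\alpha k}(1-t)^k\sum_\be\ \sum_{\substack{w\in C_\be^\circ\cap\ZZ^E\\ w_{e_d}\leq\alpha-1}}t^{\varphi(w)}.
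$$
Put $U:=q^kT$, and note that $w_{e_d}=c_0+\dots+c_{d-1}$. We sum first over $\alpha$, and then over the coordinates $c_j$, $u_f$ as in Proposition \ref{sum}:
$$
\sum_{\alpha\geq1}A_\alpha(q)\,T^\alpha=\frac{(1-t)^k\,U}{1-U}\sum_\be\sum_{w\in C_\be^\circ\cap\ZZ^E}t^{\varphi(w)}\,U^{c_0+\dots+c_{d-1}}=\frac{U}{1-U}\sum_\be\frac{t^{\st(\be)}\,U^{|\Des(\be)|}}{\prod_{j=0}^{d-1}\big(1-t^{a(F_j)}U\big)}.
$$
Finally, $t^{a(F_j)}U=q^{\nu(F_j)}T$ for $j<d$, and $U=q^{\nu(F_d)}T$.
\end{proof}

\begin{Remark}
The exponent of $q$ in the numerator of the term of $\be$ is
$$
k-|\Inv(\be)|+\sum_{j\in\Des(\be)}\nu(F_j)\geq0 .
$$
So every $A_\alpha$ is a polynomial in $q$ with nonnegative coefficients. For quivers, this recovers the positivity theorem of \cite{Ver} in fixed depth. For $\alpha=1$ only the increasing ordered bases contribute, and we obtain the expansion of the Tutte polynomial $T_M(1,q)$ by external activities.
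\end{Remark}

\begin{Remark}
Our argument uses that the group is a torus, since the size of the kernel in Lemma \ref{kernel} then depends only on the valuations of the coordinates of $x$. It says nothing about quiver moment maps of higher rank.
\end{Remark}

\end{document}
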